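\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\rect}{{\rm rect}}

\title{Irreducible components of varieties of invariant subspaces and invariant flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a nilpotent operator on a finite-dimensional complex vector space, and an integer $d$. The invariant subspaces of dimension $d$ form a projective variety, which in general is neither irreducible nor equidimensional. We determine its irreducible components and their dimensions, for every Jordan type and every $d$. They are indexed by the integer solutions of an explicit system of inequalities, and also by the dominance-maximal pairs of partitions with non-zero Littlewood--Richardson coefficient. We deduce this from a criterion for a component of a Jordan stratum to be a component of the variety of invariant partial flags. The criterion is sufficient for flags of any type. We prove that it is necessary when the first and last steps are arbitrary and the other steps have dimension at most two.
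\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a complex vector space of dimension $n$, equipped with a nilpotent operator $t$ of Jordan type $\lambda$. We regard $N$ as a $\C[t]$-module. Given positive integers $d_\bullet=(d_1,\dots,d_r)$ with sum $n$, let
$$
X_{d_\bullet}(N)=\{\,0=V_0\subset V_1\subset\cdots\subset V_r=N ~|~ tV_i\subset V_i,\ \dim V_i/V_{i-1}=d_i\,\}.
$$
These are the fibers of the partial Springer resolutions of the nilpotent cone \cite{BM}, often called Steinberg varieties. The case $r=2$ is the variety $\Gr_d(N)$ of $d$-dimensional invariant subspaces of $N$.

When every $d_i$ equals $1$ we have a Springer fiber. It is equidimensional, and its components are indexed by standard tableaux \cite{Sp,St1}. For other $d_\bullet$ equidimensionality can fail; see \cite{H}, Remark 8.3, and the references there. The top homology then detects only some of the components. The problem considered here is to find all of them.

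Our first result solves this problem for invariant subspaces. Let $a_1<\cdots<a_p$ be the distinct parts of $\lambda$, and let $m_s$ be the multiplicity of $a_s$. Put
$$
w_s=a_s-a_{s-1}\quad(a_0=0),\qquad l_s=m_s+\cdots+m_p.
$$
Read from left to right, the diagram of $\lambda$ consists of $p$ rectangles. The $s$-th has $w_s$ columns, each of height $l_s$. Call a sequence of integers $e=(e_1,\dots,e_p)$ \emph{admissible} if the numbers $x_s=e_s/w_s$, together with $x_{p+1}=0$, satisfy
\begin{equation}\label{eq:admissible}
\lceil x_{s+1}\rceil\leq\lfloor x_s\rfloor
\qquad\mbox{and}\qquad
\lceil x_s\rceil\leq\lfloor x_{s+1}\rfloor+m_s
\qquad(1\leq s\leq p).
\end{equation}
These inequalities imply $0\leq e_s\leq l_sw_s$. For each $s$, distribute $e_s$ boxes as evenly as possible among the columns of the $s$-th rectangle, with the longer columns first, and call the resulting diagram $\mu(e)$. Define $\nu(e)$ in the same way, using $l_sw_s-e_s$ boxes. The inequalities (\ref{eq:admissible}) say exactly that $\mu(e)$ and $\nu(e)$ are partitions. As usual, we write $n(\lambda)=\sum_i(i-1)\lambda_i$.

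\begin{theorem}[Components for invariant subspaces]\label{thm_A}
The irreducible components of $\Gr_d(N)$ are in bijection with the admissible sequences $e$ such that $e_1+\cdots+e_p=d$. The component attached to $e$ is the closure of the set of submodules of type $\mu(e)$. At its generic point the quotient has type $\nu(e)$, and its dimension is
$$
n(\lambda)-n(\mu(e))-n(\nu(e)).
$$
\end{theorem}

Here are two consequences. We denote Littlewood--Richardson coefficients by $c^\lambda_{\mu\nu}$.

\begin{cor}\label{cor_maximal}
Consider the pairs $(\mu,\nu)$ with $|\mu|=d$ and $c^\lambda_{\mu\nu}\neq0$, ordered by dominance in each entry. The maximal pairs are exactly the pairs $(\mu(e),\nu(e))$ of Theorem \ref{thm_A}. Each of them has $c^\lambda_{\mu\nu}=1$.
\end{cor}

\begin{cor}\label{cor_irreducible}
The variety $\Gr_d(N)$ is irreducible for all $0\leq d\leq n$ if and only if $\lambda=(a,\dots,a,b)$ with $a\geq b$.
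\end{cor}

Theorem \ref{thm_A} comes from a statement about flags. For a tuple of partitions $\mu^\bullet=(\mu^1,\dots,\mu^r)$, let $X^{\mu^\bullet}\subset X_{d_\bullet}(N)$ be the stratum on which $V_i/V_{i-1}$ has type $\mu^i$ for all $i$. Haines \cite{H} deduced from the equidimensionality of minuscule convolution fibers that each stratum is equidimensional, with components counted by a Littlewood--Richardson coefficient. Every component of $X_{d_\bullet}(N)$ is the closure of a component of a stratum, and we must decide which of these closures are maximal.

Let $s_k(\lambda)$ be the number of boxes in the first $k$ columns of $\lambda$. Let $Z$ be a component of $X^{\mu^\bullet}$, and let $\alpha^i$ and $\beta^i$ be the types of $V_{i-1}$ and $N/V_i$ at its generic point. We call an integer $k\geq0$ an \emph{$i$-cut} of $Z$ if
$$
s_k(\lambda)=s_k(\alpha^i)+s_k(\mu^i)+s_k(\beta^i).
$$
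We say that a set of integers \emph{separates} a partition $\mu$ if it meets the closed interval $[\mu_{j+1},\mu_j]$ whenever $\mu_{j+1}>0$.

\begin{theorem}[Components for invariant flags]\label{thm_B}
Let $Z$ be an irreducible component of $X^{\mu^\bullet}$.
\begin{enumerate}
\item[(1)] If the $i$-cuts of $Z$ separate $\mu^i$ for every $i$, then $\overline Z$ is an irreducible component of $X_{d_\bullet}(N)$.
\item[(2)] Suppose that $\overline Z$ is an irreducible component of $X_{d_\bullet}(N)$. Then the $i$-cuts separate $\mu^i$ for $i=1$ and for $i=r$. Moreover, for every $i$, each repeated non-zero part of $\mu^i$ is an $i$-cut.
\item[(3)] If $d_i\leq2$ for $1<i<r$, then the condition in (1) is necessary and sufficient.
\end{enumerate}
\end{theorem}

The partitions $\alpha^i$ and $\beta^i$ can be computed by jeu de taquin, so part (3) is a combinatorial classification; see Corollary \ref{cor_tableaux}. It covers all maximal parabolic subgroups of ${\rm GL}_n$, all those of semisimple rank one, and all flags of type $(a,1,\dots,1,b)$. We do not obtain a complete classification when an interior step has dimension at least three. What is missing in that case is stated in Question \ref{question}.

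\smallskip

Much of the earlier work on these varieties concerns their topology or their strata. Shimomura \cite{Shi} constructed pavings by affine spaces, and Hotta--Shimomura \cite{HS} and Borho--MacPherson \cite{BM} related the cohomology to Green functions and Springer representations. Shayman \cite{Sha} proved that $\Gr_d(N)$ is connected, and that the subspaces of a fixed type form a manifold. The components of the strata with both type and cotype fixed are described by Littlewood--Richardson tableaux \cite{vL}, and their boundaries were studied by Kosakowska--Schmidmeier \cite{KS}. We know of no earlier determination of the components of $\Gr_d(N)$ itself.

Part (1) of Theorem \ref{thm_B} is a semicontinuity argument. For part (2) we must construct deformations of a flag. The tool is Lemma \ref{trace}: if no deformation changes the types of the subquotients, then every characteristic submodule of $N$ induces a characteristic submodule of each step. We build $N$ from one step by adding one dimension at a time. If the last cut in an interval were to disappear along the way, the lemma would produce infinitely many characteristic submodules of that step, which is impossible.

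\section{Preliminaries and notation}\label{notation}

\subsection{General notation}

A \emph{module} is a finite-dimensional $\C[t]$-module on which $t$ is nilpotent. Its \emph{type} is the partition formed by the sizes of the Jordan blocks. We write $A[t^k]$ for the kernel of $t^k$ on $A$. The symbol $\Hom$ refers to $\C$-linear maps, and the topology is the Zariski topology.

Let $\mu'$ denote the transpose of $\mu$. If $A$ has type $\mu$, we put
$$
s_k(A)=s_k(\mu)=\mu'_1+\cdots+\mu'_k=\dim A/t^kA=\dim A[t^k].
$$
For partitions of the same size, $\mu\preceq\widetilde\mu$ in the dominance order if and only if $s_k(\widetilde\mu)\leq s_k(\mu)$ for all $k$. In a family of modules each $s_k$ is upper semicontinuous. Hence all types occurring near a given point dominate the type at that point.

For $1\leq k\leq l$, the number of parts of $\mu$ lying in $[k,l]$ is
\begin{equation}\label{eq:parts}
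\pi_{k,l}(A)=\mu'_k-\mu'_{l+1}=s_k(A)-s_{k-1}(A)+s_l(A)-s_{l+1}(A).
\end{equation}

\subsection{The Jordan strata}

Let $c^\lambda_{\mu^\bullet}$ be the coefficient of the Schur function indexed by $\lambda$ in the product of those indexed by $\mu^1,\dots,\mu^r$.

\begin{theorem}[\cite{H}, Propositions 8.2 and 8.4]\label{strata}
The stratum $X^{\mu^\bullet}$ has exactly $c^\lambda_{\mu^\bullet}$ irreducible components. Each has dimension $n(\lambda)-\sum_i n(\mu^i)$.
\end{theorem}

In particular, a module of type $\lambda$ has a submodule of type $\mu$ with quotient of type $\nu$ if and only if $c^\lambda_{\mu\nu}\neq0$. This is the classical theorem of Hall, Green and Klein; see \cite{M}, Chapter II. In that case $\lambda\preceq\mu+\nu$, where the sum is taken row by row.

\subsection{Cuts}

Consider submodules $V\subset V'\subset N$, and put $M=V'/V$. With $V$ and $V'$ understood, define
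$$
\Delta_k(N)=s_k(V)+s_k(M)+s_k(N/V')-s_k(N).
$$
We call $k\geq0$ a \emph{cut} of $V\subset V'\subset N$ if $\Delta_k(N)=0$. The integer $0$ is a cut, and so is every $k\geq\lambda_1$.

\begin{lemma}\label{cuts}
We have $\Delta_k(N)\geq0$. If $k$ is a cut, then $V'\cap t^kN=t^kV'$, and the map $V'[t^k]\rightarrow M[t^k]$ is surjective.
\end{lemma}

\begin{proof}
For a submodule $A\subset B$ there are exact sequences
$$
A/t^kA\rightarrow B/t^kB\rightarrow (B/A)/t^k(B/A)\rightarrow0,
\qquad
0\rightarrow A[t^k]\rightarrow B[t^k]\rightarrow (B/A)[t^k].
$$
Thus $s_k(B)\leq s_k(A)+s_k(B/A)$. Equality holds if and only if $A\cap t^kB=t^kA$, and also if and only if $B[t^k]\rightarrow(B/A)[t^k]$ is surjective. Apply this to $V\subset V'$ and to $V'\subset N$.
\end{proof}

\subsection{Characteristic submodules}

A submodule $C\subset A$ is \emph{characteristic} if every module endomorphism of $A$ preserves it. For example, $t^kA$ is characteristic. In operator theory these are the hyperinvariant subspaces, and their description in the proof below is well known \cite{FHL}. The second assertion of the lemma is an instance of the induction of nilpotent orbits \cite{LS}.

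\begin{lemma}\label{characteristic}
Let $A$ be a module, and let $x$ be the operator by which $t$ acts.
\begin{enumerate}
\item[(1)] The module $A$ has only finitely many characteristic submodules.
\item[(2)] A submodule $C$ is characteristic if and only if $x+h$ is conjugate to $x$ for all $h$ in a neighborhood of $0$ in $\Hom(A/C,C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\bigoplus_i A_i$, where $A_i=\C[t]/t^{\kappa_i}$ and $\kappa_1\geq\kappa_2\geq\cdots$. A characteristic submodule $C$ is stable under the projections onto the summands. So $C=\bigoplus_i t^{\varphi_i}A_i$ with $0\leq\varphi_i\leq\kappa_i$, which proves (1).

Stability under the surjection $A_i\rightarrow A_{i+1}$ and the injection $A_{i+1}\rightarrow A_i$ gives
$$
\varphi_i\geq\varphi_{i+1},\qquad \kappa_i-\varphi_i\geq\kappa_{i+1}-\varphi_{i+1}.
$$
Hence $\kappa$ is the row-by-row sum of the types of $C$ and $A/C$. For $h\in\Hom(A/C,C)$, the operator $x+h$ defines another extension of $A/C$ by $C$, so its type is dominated by $\kappa$. For $h$ near $0$ its type also dominates $\kappa$. This proves one implication in (2).

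Conversely, suppose that $x+h$ is conjugate to $x$ for $h$ near $0$. Then $\Hom(A/C,C)$ lies in the tangent space $[\mathfrak{gl}(A),x]$ to the orbit of $x$. So ${\rm tr}(fh)=0$ for every $h\in\Hom(A/C,C)$ and every $f$ commuting with $x$. This says that $f(C)\subset C$.
\end{proof}

\section{A criterion for irreducible components}

\subsection{Sufficiency}

\begin{lemma}\label{separation}
Suppose that a set $K$ of non-negative integers separates $\mu$. If $\mu\preceq\widetilde\mu$, and if $s_k(\widetilde\mu)=s_k(\mu)$ for all $k\in K$, then $\widetilde\mu=\mu$.
\end{lemma}

\begin{proof}
We may add to $K$ the integer $0$ and all integers $k\geq|\mu|$. Let $k<l$ be consecutive elements of $K$. At most one part of $\mu$ lies strictly between $k$ and $l$, so
\begin{equation}\label{eq:balanced}
\mu'_{k+1}-\mu'_l\leq1.
\end{equation}
The sequences $(\mu'_{k+1},\dots,\mu'_l)$ and $(\widetilde\mu'_{k+1},\dots,\widetilde\mu'_l)$ have the same sum. Among non-increasing integer sequences of given length and sum, the one whose terms differ by at most one has the smallest partial sums. Hence $s_j(\widetilde\mu)\geq s_j(\mu)$ for $k\leq j\leq l$. The opposite inequality holds by dominance.
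\end{proof}

\noindent\emph{Proof of Theorem \ref{thm_B}(1).}
Choose $V_\bullet\in Z$ at which all the types $\alpha^i$ and $\beta^i$ are attained. Let $\widetilde V_\bullet\in X_{d_\bullet}(N)$ be near $V_\bullet$, and let $k$ be an $i$-cut. Lemma \ref{cuts} and semicontinuity give
\begin{align*}
s_k(\lambda)&\leq s_k(\widetilde V_{i-1})+s_k(\widetilde V_i/\widetilde V_{i-1})+s_k(N/\widetilde V_i)\\
&\leq s_k(\alpha^i)+s_k(\mu^i)+s_k(\beta^i)=s_k(\lambda).
\end{align*}
The second inequality holds term by term, so $s_k(\widetilde V_i/\widetilde V_{i-1})=s_k(\mu^i)$. By Lemma \ref{separation}, the module $\widetilde V_i/\widetilde V_{i-1}$ has type $\mu^i$. Thus $X^{\mu^\bullet}$ contains a neighborhood of $V_\bullet$. A component of $X_{d_\bullet}(N)$ containing $Z$ therefore has a dense open subset in $X^{\mu^\bullet}$, and must equal $\overline Z$.
\qed

\subsection{General flags}

\begin{definition}
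A flag $V_\bullet\in X_{d_\bullet}(N)$ is \emph{general} if the types of all the subquotients $V_j/V_i$ are constant on a neighborhood of $V_\bullet$ in $X_{d_\bullet}(N)$.
\end{definition}

We shall use the following three facts.
\begin{itemize}
\item The general flags form a dense open subset. Openness is clear. In any non-empty open set, a flag minimizing $\sum_{i<j}\sum_{k\leq n}s_k(V_j/V_i)$ is general, by semicontinuity.
\item If $V_\bullet$ is general, then so is the induced flag in $V_j/V_i$. Indeed, the variety of flags in $V_j/V_i$ embeds in $X_{d_\bullet}(N)$ by keeping the other members of $V_\bullet$ fixed.
\item Taking annihilators identifies $X_{d_\bullet}(N)$ with the variety of flags of the reversed type in the dual module $N^*$. This preserves the types of subquotients, hence also generality and cuts.
\end{itemize}

It is convenient to deform the operator rather than the flag. The next lemma allows this.

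\begin{lemma}\label{transport}
Let $x$ be the operator by which $t$ acts on $N$, and let $V_\bullet$ be a general flag. Let $S$ be a locally closed subvariety of the conjugacy class of $x$. Assume that $x\in S$, and that every $y\in S$ preserves $V_\bullet$. Then for all $y\in S$ near $x$, the flag $V_\bullet$ is general in the module $(N,y)$, and its subquotients have the same types as in $(N,x)$.
\end{lemma}

\begin{proof}
Let $U\subset X_{d_\bullet}(N)$ be an open neighborhood of $V_\bullet$ on which all the subquotient types are constant. Put
$$
\widetilde S=\{g\in{\rm GL}(N)~|~gxg^{-1}\in S\}.
$$
The map $\widetilde S\rightarrow S$ is a base change of the orbit map. It is therefore smooth, hence open. The rule $g\mapsto g^{-1}V_\bullet$ defines a morphism $\widetilde S\rightarrow X_{d_\bullet}(N)$. The preimage of $U$ contains $1$, so its image in $S$ is a neighborhood of $x$. Any $y$ in this neighborhood can be written as $gxg^{-1}$ with $g^{-1}V_\bullet\in U$, and then $g$ is an isomorphism from $(N,x,g^{-1}V_\bullet)$ to $(N,y,V_\bullet)$.
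\end{proof}

\begin{lemma}[The trace lemma]\label{trace}
Let $V\subset V'$ be consecutive members of a general flag in $N$, and put $M=V'/V$. If $C\subset N$ is characteristic, then its trace
$$
C_M=(V+V'\cap C)/V
$$
is a characteristic submodule of $M$.
\end{lemma}

\begin{proof}
Consider the vector space
$$
\mathfrak h=\Hom\big(N/(V+C),\,V'\cap C\big)\subset\Hom(N/C,C).
$$
An element $h\in\mathfrak h$ kills $V$ and has image in $V'$, so $x+h$ preserves the whole flag. For $h$ near $0$, the operator $x+h$ is conjugate to $x$, by Lemma \ref{characteristic}. By Lemma \ref{transport}, after shrinking the neighborhood, the operators $x+h$ and $x$ also induce conjugate operators on $M$.

The map $V'\cap C\rightarrow C_M$ is surjective. The map $M/C_M\rightarrow N/(V+C)$ is injective, because $V'\cap(V+C)=V+V'\cap C$. Hence the linear map
$$
\mathfrak h\rightarrow\Hom(M/C_M,C_M),
$$
which sends $h$ to the operator it induces on $M$, is surjective. It is therefore open. Now apply Lemma \ref{characteristic}(2) to $C_M\subset M$.
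\end{proof}

\subsection{Necessity}

The main step is the following proposition.

\begin{prop}\label{main_prop}
Consider a general flag of type $(1^f,d,1^g)$ in $N$. Let $V\subset V'$ be its members of dimensions $f$ and $f+d$. Let $\mu$ be the type of $M=V'/V$, and let $a=\mu_i$ and $b=\mu_{i+1}$ be consecutive non-zero parts. Suppose that $f=0$, or $g=0$, or $a=b$. Then $V\subset V'\subset N$ has a cut in $[b,a]$.
\end{prop}

\begin{proof}
We use induction on $f+g$. If $f=g=0$, every integer $k\geq0$ is a cut. Otherwise, after dualizing if necessary, we may assume that $g\geq1$ and that either $f=0$ or $a=b$.

Let $N'$ be the member of the flag of codimension one. By induction, $V\subset V'\subset N'$ has cuts in $[b,a]$. Let $k$ be the smallest of them and $l$ the largest. We suppose that $V\subset V'\subset N$ has no cut in $[b,a]$, and derive a contradiction.

\smallskip
\noindent\emph{Step 1: varying the last extension.}
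Let $j\geq0$ be the largest integer such that $N[t^j]\subset N'$. Then
$$
s_m(N)-s_m(N')=
\begin{cases}
0&\mbox{if }m\leq j,\\
1&\mbox{if }m>j.
\end{cases}
$$
Choose $u\in N[t^{j+1}]$ outside $N'$, and put $v_0=tu\in N'[t^j]$. For any $v\in N'[t^j]$, let $N_v$ be the module on the vector space $N=N'\oplus\C u$ in which $t$ acts on $N'$ as before and $tu=v$. Our flag consists of submodules of $N_v$.

We have $s_m(N_v)\geq s_m(N)$ for all $m$. For $m\leq j$ this holds because $N'\subset N_v$. For $m>j$ it holds because, in addition, $t^mu=0$ in $N_v$. For $v$ near $v_0$ the opposite inequalities hold by semicontinuity, so $N_v\cong N$. By Lemma \ref{transport}, there is an open neighborhood $U$ of $v_0$ in $N'[t^j]$ with the following property: for $v\in U$, our flag is general in $N_v$, with the same subquotient types as in $N$.

\smallskip
\noindent\emph{Step 2: the effect of losing the cuts.}
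For every $m$ we have
$$
\Delta_m(N)-\Delta_m(N')=\big(s_m(N/V')-s_m(N'/V')\big)-\big(s_m(N)-s_m(N')\big).
$$
Each of the two differences on the right is $0$ or $1$. The left side is positive for $m=k$ and for $m=l$. Consequently
$$
l\leq j\qquad\mbox{and}\qquad s_k(N/V')=s_k(N'/V')+1.
$$
The second relation also holds for $N_v$ when $v\in U$. It says that $t^k(N_v/V')=t^k(N'/V')$, or equivalently that
\begin{equation}\label{eq:lost}
t^{k-1}v\in V'+t^kN'.
\end{equation}
Since $U$ spans $N'[t^j]$, the relation (\ref{eq:lost}) holds for all $v\in N'[t^j]$.

As $k$ is a cut for $N'$, Lemma \ref{cuts} gives $V'\cap t^kN'=t^kV'$. Multiplication by $t^{k-1}$ therefore defines a linear map
$$
\psi:N'[t^j]\longrightarrow (V'+t^kN')/(V+t^kN')\cong M/t^kM.
$$

\smallskip
\noindent\emph{Step 3: the rank of $\psi$ is at most one.}
For $v\in U$, consider the characteristic submodule
$$
C=t^kN_v=t^kN'+\C\,t^{k-1}v
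$$
of $N_v$. By (\ref{eq:lost}), we may choose $z\in V'$ congruent to $t^{k-1}v$ modulo $t^kN'$. Then $V'\cap C=t^kV'+\C z$. So the trace $C_M$ is the preimage in $M$ of the subspace $\C\psi(v)\subset M/t^kM$.

By Lemma \ref{trace}, this trace is characteristic in $M$. The module $M$ does not depend on $v$, and it has only finitely many characteristic submodules. Hence $\psi(U)$ lies in a finite union of lines. But $\psi(U)$ is dense in the image of $\psi$, so ${\rm rank}\,\psi\leq1$.

\smallskip
\noindent\emph{Step 4: the rank of $\psi$ is at least two.}
For any module $A$ and any $m\geq k$, inspection of a single Jordan block shows that
\begin{equation}\label{eq:rank}
\dim\,(t^{k-1}A[t^m]+t^kA)/t^kA=\pi_{k,m}(A).
\end{equation}

Suppose first that $a=b$, so that $k=l=a$. We have $V'[t^k]\subset N'[t^j]$, and $V'[t^k]$ maps onto $M[t^k]$ by Lemma \ref{cuts}. Applying (\ref{eq:rank}) to $M$, we get
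$$
{\rm rank}\,\psi\geq\pi_{k,k}(M)\geq2.
$$

Suppose now that $a>b$. Then $f=0$, so $V=0$, and (\ref{eq:rank}) gives
$$
{\rm rank}\,\psi=\pi_{k,j}(N')\geq\pi_{k,l}(N').
$$
Since $\Delta_k(N')=\Delta_l(N')=0$, formula (\ref{eq:parts}) yields
$$
\pi_{k,l}(N')=\pi_{k,l}(M)+\pi_{k,l}(N'/V')+\Delta_{k-1}(N')+\Delta_{l+1}(N').
$$
All four terms on the right are non-negative. If $k=b$, the part $b$ contributes to $\pi_{k,l}(M)$. If $k>b$, then $\Delta_{k-1}(N')\geq1$, by the minimality of $k$. In the same way, either $l=a$ and the part $a$ contributes to $\pi_{k,l}(M)$, or else $\Delta_{l+1}(N')\geq1$. So again ${\rm rank}\,\psi\geq2$.

This contradicts Step 3, and completes the induction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm_B}(2) and (3).}
Suppose that $\overline Z$ is a component of $X_{d_\bullet}(N)$. Then $Z$ contains a non-empty subset $\Omega$ which is open in $X_{d_\bullet}(N)$, and on which $V_{i-1}$ and $N/V_i$ have types $\alpha^i$ and $\beta^i$ for all $i$.

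Fix $i$, and put $f=d_1+\cdots+d_{i-1}$ and $g=d_{i+1}+\cdots+d_r$. The forgetful morphism
$$
X_{(1^f,d_i,1^g)}(N)\rightarrow X_{d_\bullet}(N)
$$
is surjective, since every module has a composition series. The preimage of $\Omega$ is thus non-empty and open, so it contains a general flag. The cuts of the members $V_{i-1}\subset V_i\subset N$ of this flag are the $i$-cuts of $Z$. We have $f=0$ if $i=1$, and $g=0$ if $i=r$. Part (2) now follows from Proposition \ref{main_prop}.

If $d_i\leq2$, then either $\mu^i$ has a single part and there is nothing to separate, or $\mu^i=(1,1)$. Hence (3) follows from (1) and (2).
\qed

\begin{Question}\label{question}
Is the condition in Theorem \ref{thm_B}(1) necessary for every $d_\bullet$? It would be enough to prove Proposition \ref{main_prop} when $f,g>0$ and $a>b$. Our argument does not cover this case, because the vectors counted in Step 4 may be killed on passing to the quotient by $V$.
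\end{Question}

\section{The variety of invariant subspaces}

In this section $r=2$, and we write $(\mu,\nu)$ for $(\mu^1,\mu^2)$. The statements to be proved are immediate for $d=0$ and $d=n$, so we assume $0<d<n$. The $1$-cuts and the $2$-cuts coincide: they are the integers $k$ such that
\begin{equation}\label{eq:cut2}
s_k(\lambda)=s_k(\mu)+s_k(\nu).
\end{equation}
In particular they depend only on the stratum. Call $(\mu,\nu)$ \emph{good} if $c^\lambda_{\mu\nu}\neq0$ and the cuts separate both $\mu$ and $\nu$. By Theorem \ref{thm_B}, the components of $\Gr_d(N)$ are the closures of the components of the good strata.

\subsection{Description of the good pairs}

\begin{lemma}\label{admissible_good}
If $e$ is admissible, then $(\mu(e),\nu(e))$ is good, and its Littlewood--Richardson coefficient is $1$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(e)$ and $\nu=\nu(e)$. By construction $a_0,\dots,a_p$ are cuts. Each of $\mu$ and $\nu$ has at most one part strictly between $a_{s-1}$ and $a_s$. So the cuts separate both partitions.

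We use a standard case of the factorization of Littlewood--Richardson coefficients (compare \cite{KTT}), whose proof we recall. The number $c^\lambda_{\mu\nu}=c^{\lambda'}_{\mu'\nu'}$ counts the Littlewood--Richardson tableaux of shape $\lambda'/\mu'$ and content $\nu'$. The entries in the first $k$ rows of such a tableau are at most $k$. If (\ref{eq:cut2}) holds, these rows contain all the entries which are at most $k$. To give the tableau is then the same as to give one Littlewood--Richardson tableau on the first $k$ rows and another, with entries increased by $k$, on the remaining rows.

Applying this at $k=a_1,\dots,a_{p-1}$, we write $c^\lambda_{\mu\nu}$ as a product with one factor for each rectangle of $\lambda$. The portions of $\mu$ and $\nu$ in the $s$-th rectangle are complementary in that rectangle, that is, one is the complement of the other rotated through $180^\circ$. So each factor is $1$.
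\end{proof}

\begin{lemma}\label{good_admissible}
Every good pair is $(\mu(e),\nu(e))$ for a unique admissible sequence $e$.
\end{lemma}

\begin{proof}
Let $(\mu,\nu)$ be good, and put $\sigma_j=\mu'_j+\nu'_j$. This sequence is non-increasing. The cuts divide the columns of $\lambda$ into segments. Consider the segment formed by the columns $k+1,\dots,l$, where $k<l$ are consecutive cuts.

If $l=k+1$, then $\sigma_l=\lambda'_l$. Suppose that $l\geq k+2$. Then $k+1$ and $l-1$ are not cuts, so Lemma \ref{cuts} gives $\lambda'_{k+1}<\sigma_{k+1}$ and $\sigma_l<\lambda'_l$. Since the cuts separate $\mu$ and $\nu$, both partitions satisfy (\ref{eq:balanced}). Hence
$$
\lambda'_{k+1}\leq\sigma_{k+1}-1\leq\sigma_l+1\leq\lambda'_l,
$$
and equality must hold throughout. Thus $\lambda'$ has a constant value $h$ on the segment, while $\sigma$ begins at $h+1$ and ends at $h-1$.

It follows that every segment lies in one rectangle of $\lambda$. In particular $a_0,\dots,a_p$ are cuts. On each segment in the $s$-th rectangle, the sequence $\sigma$ begins at a value at least $l_s$ and ends at a value at most $l_s$. Both inequalities are strict if the segment has more than one column. Since $\sigma$ is non-increasing, there are only two possibilities for this rectangle.
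\begin{itemize}
\item It is a single segment. Then the columns of $\mu$ in it differ by at most one, and so do those of $\nu$.
\item All its segments are single columns. Then $\sigma$ is constant on it, and hence so are $\mu'$ and $\nu'$.
\end{itemize}
Let $e_s$ be the number of boxes of $\mu$ in the $s$-th rectangle. Since $a_{s-1}$ and $a_s$ are cuts, $\nu$ has $l_sw_s-e_s$ boxes there. In both cases above the boxes are evenly distributed, so $\mu=\mu(e)$ and $\nu=\nu(e)$. As these are partitions, $e$ is admissible. It is determined by $\mu$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm_A}.}
Lemmas \ref{admissible_good} and \ref{good_admissible} identify the good pairs with the admissible sequences. By Theorem \ref{strata}, each good stratum is irreducible, of the stated dimension. By Theorem \ref{thm_B}, their closures are precisely the components of $\Gr_d(N)$.

Finally, let $A$ be a module of type $\mu(e)$. The injective module maps $A\rightarrow N$ form an open subset of a vector space, so the set of submodules of type $\mu(e)$ is irreducible. It contains a dense subset of the component attached to $e$. Its closure is therefore that component.
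\qed

\subsection{Consequences}

\noindent\emph{Proof of Corollary \ref{cor_maximal}.}
If $(\mu,\nu)$ is maximal, its stratum is open, by semicontinuity. So the pair is good.

Conversely, let $(\mu,\nu)$ be good. Suppose that $\mu\preceq\widetilde\mu$, that $\nu\preceq\widetilde\nu$, and that $c^\lambda_{\widetilde\mu\widetilde\nu}\neq0$. At every cut $k$ of $(\mu,\nu)$ we have
$$
s_k(\lambda)\leq s_k(\widetilde\mu)+s_k(\widetilde\nu)\leq s_k(\mu)+s_k(\nu)=s_k(\lambda).
$$
Lemma \ref{separation} gives $\widetilde\mu=\mu$ and $\widetilde\nu=\nu$. So the maximal pairs are the good pairs, and we conclude by Lemmas \ref{admissible_good} and \ref{good_admissible}.
\qed

\medskip

\noindent\emph{Proof of Corollary \ref{cor_irreducible}.}
The condition on $\lambda$ says that $p=1$, or that $p=2$ and $m_1=1$. In the first case the only admissible sequence with sum $d$ is $(d)$.

In the second case, suppose that there are two admissible sequences with the same sum. We may label them so that $\widetilde x_1<x_1$ and $\widetilde x_2>x_2$. Then (\ref{eq:admissible}) gives
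$$
\widetilde x_1\geq\lceil\widetilde x_2\rceil\geq\lfloor x_2\rfloor+1\geq x_1,
$$
a contradiction.

For the converse, if $p\geq2$ and $m_1\geq2$, then the sequences $(w_1+1,0,0,\dots)$ and $(w_1,1,0,\dots)$ are both admissible. If $p\geq3$, then so are $(w_1+1,w_2,0,0,\dots)$ and $(w_1,w_2,1,0,\dots)$. In each case the two sequences have the same sum.
\qed

\begin{Example}
Let $\lambda=(3,1,1,1)$ and $d=3$. Here $(w_1,w_2)=(1,2)$ and $(m_1,m_2)=(3,1)$. There are three components.
$$
\begin{array}{|c|c|c|c|}
\hline
e&\mu(e)&\nu(e)&\mbox{dimension}\\ \hline
(3,0)&(1,1,1)&(3)&3\\
(2,1)&(2,1)&(2,1)&4\\
(1,2)&(3)&(1,1,1)&3\\ \hline
\end{array}
$$
The submodules of type $(1,1,1)$ form a component, although those of type $(2,1)$ have a larger type in the dominance order and form a family of larger dimension. So the components cannot be found merely by comparing types of submodules and dimensions.
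\end{Example}

\begin{Example}
Let $\lambda=(p,p-1,\dots,1)$. All the $w_s$ and $m_s$ are $1$, and admissibility means that $e_s-e_{s+1}\in\{0,1\}$, where $e_{p+1}=0$. The partitions $\mu(e)$ are those with distinct parts of size at most $p$. Hence the number of components of $\Gr_d(N)$ is the coefficient of $z^d$ in $\prod_{i=1}^p(1+z^i)$.
\end{Example}

\begin{Remark}
An invariant subspace of an arbitrary operator is the direct sum of its intersections with the generalized eigenspaces. The variety of invariant subspaces is thus a disjoint union of products of varieties $\Gr_d(N)$, and Theorem \ref{thm_A} determines its components as well.
\end{Remark}

\section{Formulation in terms of tableaux}

To make Theorem \ref{thm_B} explicit for $r>2$, we recall how to label the components of the strata.

A complete flag $F_\bullet$ of submodules of $N$ determines a standard tableau of shape $\lambda$, in which the entries $1,\dots,j$ fill the type of $F_j$. The flags with a given tableau $T$ form an irreducible locally closed set of dimension $n(\lambda)$. The closures $C_T$ of these sets are the components of the Springer fiber \cite{Sp}.

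Let $T[i,j]$ be the skew tableau formed by the entries $i+1,\dots,j$ of $T$. Let $\rect\,T[i,j]$ be its rectification by jeu de taquin, renumbered from $1$. For $F_\bullet$ in a dense open subset of $C_T$, the tableau of the induced flag in $F_j/F_i$ is $\rect\,T[i,j]$; see \cite{St2,vL}.

For each partition $\mu$, fix a standard tableau $S_\mu$ of that shape. Put $n_i=d_1+\cdots+d_i$. Let ${\mathcal T}(\lambda,\mu^\bullet)$ be the set of standard tableaux $T$ of shape $\lambda$ such that $\rect\,T[n_{i-1},n_i]=S_{\mu^i}$ for every $i$. The following labelling is essentially contained in \cite{vL}.

\begin{lemma}\label{labels}
The components of $X^{\mu^\bullet}$ are in bijection with ${\mathcal T}(\lambda,\mu^\bullet)$. For the component attached to $T$, the partition $\alpha^i$ is the shape of $T[0,n_{i-1}]$, and $\beta^i$ is the shape of $\rect\,T[n_i,n]$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $X^{\mu^\bullet}$. Let $Y_Z$ be the set of complete flags which refine a point of $Z$ and have tableau $S_{\mu^i}$ on the $i$-th step, for every $i$.

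The isomorphisms of the steps with fixed modules of types $\mu^i$ form a torsor over $Z$. Its structure group is the product of the automorphism groups of these modules, which is connected. After pulling back to this torsor, $Y_Z\rightarrow Z$ becomes a product with an irreducible fiber of dimension $\sum_i n(\mu^i)$. Hence $Y_Z$ is irreducible, and by Theorem \ref{strata} its dimension is $n(\lambda)$. So its closure is some $C_T$, and $T\in{\mathcal T}(\lambda,\mu^\bullet)$.

We recover $\overline Z$ as the image of $C_T$. Conversely, if $T\in{\mathcal T}(\lambda,\mu^\bullet)$, then a dense subset of $C_T$ lies in the union of the sets $Y_Z$, so $C_T$ is the closure of one of them. The assertions about $\alpha^i$ and $\beta^i$ follow from the description of a generic flag in $C_T$.
\end{proof}

Combining this with Theorem \ref{thm_B}, we obtain the classification in its combinatorial form.

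\begin{cor}\label{cor_tableaux}
Suppose that $d_i\leq2$ for $1<i<r$. The irreducible components of $X_{d_\bullet}(N)$ are indexed by the pairs $(\mu^\bullet,T)$, with $|\mu^i|=d_i$ and $T\in{\mathcal T}(\lambda,\mu^\bullet)$, which have the following property. For every $i$, and every two consecutive non-zero parts $a\geq b$ of $\mu^i$, there is an integer $k\in[b,a]$ such that
$$
s_k(\lambda)=s_k\big({\rm shape}\,T[0,n_{i-1}]\big)+s_k(\mu^i)+s_k\big({\rm shape}\,\rect\,T[n_i,n]\big).
$$
The corresponding component has dimension $n(\lambda)-\sum_i n(\mu^i)$. For arbitrary $d_\bullet$, the pairs with this property still index distinct irreducible components of these dimensions.
\end{cor}

\end{document}
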